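\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\ol}{\overline}

\begin{document}
\title{On the absolute bound for digraph eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gavrilyuk and Suda (2019) bounded the order $n$ of a digraph in terms of the codimension $d$ of an eigenspace of its Hermitian adjacency matrix $H_\omega$. We improve their bounds and construct digraphs with $n=\frac32d^2-O(d)$, which shows that the leading term of the general bound is optimal. As a consequence, the largest multiplicity of a non-main eigenvalue other than $0,-1$ is determined to within $1$ for all $n\geq 65$, and exactly for a third of all $n$. For the largest and the least eigenvalues, we lower the constant $\frac32$ whenever $\omega$ is not a primitive sixth root of unity. The new constant is optimal for all other roots of unity: it is $1$ for $\omega=\pm\ve{i}$ and $\frac12$ otherwise.
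\end{abstract}

\section{Introduction}

The multiplicity of a graph eigenvalue other than $0$ and $-1$ cannot be too close to the number of vertices. For the least eigenvalue of a regular graph, this goes back to the work of Delsarte, Goethals, and Seidel \cite{DGS} on spherical codes. The general statement is due to Bell and Rowlinson.

\begin{theorem}[\cite{BR}]\label{theo-BR}
If a simple graph of order $n$ has an eigenvalue $\lambda\notin\{0,-1\}$ of multiplicity $n-d$, $d\geq 3$, then $n\leq \frac12 d(d+1)$.
\end{theorem}

Equality occurs for $d=3$ and $d=8$, see \cite{R}. The leading term is optimal, since the line graph of $K_d$ has order $\binom d2$, and its least eigenvalue $-2$ has an eigenspace of codimension $d$.

This paper deals with the corresponding question for a {\bf digraph} $\Delta=(V,E)$ without loops. Fix $\omega\in\C\setminus\mathbb{R}$ with $|\omega|=1$. The {\bf Hermitian adjacency matrix} $H=H_\omega(\Delta)$ is defined by
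\[
H_{uv}=\begin{cases}
1 & \text{if }(u,v)\in E,\ (v,u)\in E,\\
\omega & \text{if }(u,v)\in E,\ (v,u)\notin E,\\
\ol\omega & \text{if }(u,v)\notin E,\ (v,u)\in E,\\
0&\text{otherwise.}
\end{cases}
\]
These are precisely the Hermitian matrices with zero diagonal and entries in $L:=\{0,1,\omega,\ol\omega\}$. The standard choices are $\omega=\ve i$, due to Liu and Li \cite{LL} and Guo and Mohar \cite{GM}, and $\omega=\frac{1+\ve i\sqrt3}{2}$, due to Mohar \cite{M}. We call an eigenvalue of $H$ {\bf extreme} if it is the largest or the least one, and {\bf non-main} if all its eigenvectors are orthogonal to the all-one vector $\ve 1$. To our knowledge, the following bounds of Gavrilyuk and Suda have not been improved so far.

\begin{theorem}[{\cite[Theorem~1.3]{GS}}]\label{theo-GS}
Let $\Delta$ have order $n$, and let $\lambda\notin\{0,-1\}$ be an eigenvalue of $H_\omega(\Delta)$ of multiplicity $n-d$, $d\geq 3$.\footnote{The theorem is stated in \cite{GS} for $d\geq2$. The directed $4$-cycle mentioned below shows that its last bound requires $d\geq 3$.}
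\begin{itemize}
\item[$(i)$] If $\lambda$ is non-main, then $n\leq\frac32d(d+1)-1$; if, moreover, $\re\omega=-\frac12$, then $n\leq\frac12d(d+5)$.
\item[$(ii)$] If $\lambda$ is extreme, then $n\leq\frac12d(3d+5)-1$; if, moreover, $\lambda$ is non-main, then $n\leq\frac12(d-1)(3d+2)-1$.
\end{itemize}
\end{theorem}

Our first result sharpens these bounds.

\begin{theorem}\label{theo-main}
Let $\Delta$ have order $n$, and let $\lambda\notin\{0,-1\}$ be an eigenvalue of $H_\omega(\Delta)$ of multiplicity $n-d$. With $x=\re\omega$, the following holds.
\begin{itemize}
\item[$(i)$] If $\lambda$ is non-main, then $n\leq\frac32d(d-1)+1$.
\item[$(ii)$] If $d\geq3$, then $n\leq\frac12d(3d+1)$.
\item[$(iii)$] If $x=-\frac12$, or if $x<-\frac12$ and $\lambda$ is extreme, then $n\leq\frac12d(d+3)$.
\item[$(iv)$] If $x$ is irrational and $d\geq7$, then $n\leq d(d+4)$; if, moreover, $x$ is not a quadratic irrational, then $n\leq\frac12d(d+9)$.
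\end{itemize}
\end{theorem}

The tightness of Theorem \ref{theo-GS} was left open in \cite{GS}. Its leading term is three times that of Theorem \ref{theo-BR}, and we show that this factor is necessary.

\begin{theorem}\label{theo-constr}
Let $\omega=\frac{1+\ve i\sqrt3}{2}$. For every $d\geq8$, there is a digraph $\Delta$ of order
\[
n=\tfrac12(d-1)(3d-4)=\left(\tfrac32d(d-1)+1\right)-d
\]
such that $-2$ is a non-main eigenvalue of $H_\omega(\Delta)$ of multiplicity $n-d$.
\end{theorem}

In fact, when read as a bound on the multiplicity, Theorem \ref{theo-main}(i) is attained infinitely often.

\begin{corollary}\label{cor-mult}
Let $\mu(n)$ be the largest multiplicity of a non-main eigenvalue $\lambda\notin\{0,-1\}$ of $H_\omega(\Delta)$, over all $\omega$ and all digraphs $\Delta$ of order $n\geq65$. Put $d=\big\lceil\frac12+\sqrt{(8n-5)/12}\,\big\rceil$. Then
\[
n-d-1\leq\mu(n)\leq n-d,
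\]
and $\mu(n)=n-d$ if $n\leq\frac12(d-1)(3d-4)$. The integers $n$ satisfying this condition have density $\frac13$.
\end{corollary}

For every $\omega$ with $\re\omega\neq\frac12$, on the other hand, the leading term of Theorem \ref{theo-GS}(ii) can be reduced.

\begin{theorem}\label{theo-extreme}
Fix $\omega$ and put $x=\re\omega$. If $\Delta$ has order $n$ and $\lambda\notin\{0,-1\}$ is an extreme eigenvalue of $H_\omega(\Delta)$ of multiplicity $n-d$, then $n\leq(\gamma+o(1))d^2$ as $d\to\infty$, where
\[
\gamma=\begin{cases}
\frac12&\text{if }x\notin\mathbb{Q}\text{ or }x\leq-\frac12,\\
1+x&\text{if }x\in\mathbb{Q}\text{ and }-\frac12<x\leq\frac12,\\
1+\frac1{1+2x}&\text{if }x\in\mathbb{Q}\text{ and }x>\frac12.
\end{cases}
\]
The constant $\gamma$ is best possible in the first case, and also for $\omega=\pm\ve i$, where $\gamma=1$.
\end{theorem}

To put these results in context, recall that Bukh \cite{Bukh} studied how the size of a matrix with given rank and few distinct entries depends on the integer relations between the entries. Here such relations affect the leading constant: our examples with the constants $1$ and $\frac32$ rely on $\omega+\ol\omega=0$ and $\omega+\ol\omega=1$, respectively.

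We prove Theorem \ref{theo-main} in Section \ref{sect:schur}. As in \cite{GS}, we start from a quadratic polynomial that vanishes on $L$. The gain in part (i) comes from a second quadratic relation and from a comparison of two instances of Bessel's inequality. The inertia counts follow the idea of Blokhuis \cite{Bl}, in a matrix form similar to that of Petrov and Pohoata \cite{PP}. (For non-extreme eigenvalues, parts (ii) and (iii) can also be derived from \cite[Theorem~1.4]{GS}.) The construction is given in Section \ref{sect:constr}. In Section \ref{sect:extreme}, we prove Theorem \ref{theo-extreme} by a trace estimate, which for small $|\lambda|$ requires a structure theorem of Hoffman's type.

We close this section with two small examples. For $\omega=e^{\pi\ve i/4}$, the directed $4$-cycle has the non-main eigenvalue $-\sqrt2$ with $d=2$, and so it attains the bound in Theorem \ref{theo-main}(i). For $\omega=e^{2\pi\ve i/3}$, the nine vectors $\ve e_j-\omega^k\ve e_{j+1}\in\C^3$, $j,k\in\mathbb{Z}_3$, of the Hesse configuration have a Gram matrix of the form $2I-H$, and so they attain the bound in Theorem \ref{theo-main}(iii). The questions that we could not settle are listed in Section \ref{sect:final}.

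\section{Schur products}\label{sect:schur}

In this section, we derive some identities for the Schur (entrywise) product $\circ$, and apply them to prove Theorem \ref{theo-main}.

\subsection{Quadratic identities}\label{ssect:identities}

Under the assumptions of Theorem \ref{theo-main}, put
\[
c:=1+2x,\quad\theta:=\lambda(\lambda+1),\quad M:=H-\lambda I,\quad N:=M-xJ,\quad P:=M\circ M,\quad Q:=M\circ\ol M,
\]
where $J$ is the all-one matrix. Thus $1+c>0$, $\theta\neq0$ and $\rank M=d\geq1$. The eigenvalue $\lambda$ is extreme if and only if $M$ is semidefinite. It is non-main if and only if $\ve 1$ lies in the column space of $M$.

\begin{lemma}\label{lem:id}
The matrix $N\circ N$ is real, and
\begin{align}
(1+c)\theta I&=P+cQ-cM-\ol M,\label{eq:M}\\
(1+c)\theta I&=N\circ N+cN\circ\ol N+(2x-1)(x+1)(N+\ol N)-(1+c)x(1-x)J.\label{eq:N}
\end{align}
\end{lemma}
\begin{proof}
Every entry of $N$ is real or purely imaginary. As $\omega^2=2x\omega-1$, the function $z^2+c|z|^2-cz-\ol z$ vanishes on $L$, while its value at $-\lambda$ is $(1+c)\theta$. This gives Eq.\ \eqref{eq:M}, and substituting $M=N+xJ$ gives Eq.\ \eqref{eq:N}.
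\end{proof}

For a Hermitian matrix $K$, let $n_+(K)$ denote the number of its positive eigenvalues. Recall that $n_+(K+K')\leq n_+(K)+n_+(K')$. We write $K\succeq K'$ if $K-K'$ is positive semidefinite. For subspaces $\mathcal A,\mathcal B\subseteq\C^n$, let $\mathcal A\circ\mathcal B$ be the span of all $\ve a\circ\ve b$ with $\ve a\in\mathcal A$, $\ve b\in\mathcal B$.

\begin{lemma}\label{lem:inertia}
Let $K$ be a Hermitian matrix of rank $r$ with $p$ positive and $q$ negative eigenvalues and with column space $\mathcal V$. Then the following holds.
\begin{enumerate}
\item $\rank(K\circ K)\leq\binom{r+1}2$ and $\rank(K\circ\ol K)\leq r^2$.
\item $n_+(\alpha K\circ K)\leq\binom{r+1}2-pq$ and $n_+(\alpha K\circ\ol K)\leq r^2-2pq$ for all $\alpha\in\mathbb{R}$.
\item If $K\circ K$ is real and $\mathcal W=\mathcal V\circ\mathcal V$, then $\dim(\mathcal W+\ol{\mathcal W})\leq\binom{r+1}2$.
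\end{enumerate}
\end{lemma}
\begin{proof}
Write $K=\sum_{i=1}^r\epsilon_i\ve a_i\ve a_i^*$ with $\epsilon_i=\pm1$. Then
\[
K\circ K=\sum_{i\leq j}(2-\delta_{ij})\epsilon_i\epsilon_j(\ve a_i\circ\ve a_j)(\ve a_i\circ\ve a_j)^*,\qquad
K\circ\ol K=\sum_{i,j}\epsilon_i\epsilon_j(\ve a_i\circ\ol{\ve a_j})(\ve a_i\circ\ol{\ve a_j})^*.
\]
These sums have $pq$ and $2pq$ negative coefficients, respectively, which in both cases is at most half of all coefficients. This shows (1) and (2).

The first sum equals $ZDZ^*$, where $D$ is a nonsingular diagonal matrix of order $\binom{r+1}2$ and $Z$ has column space $\mathcal W$. By Sylvester's rank inequality, $\rank(K\circ K)\geq2\dim\mathcal W-\binom{r+1}2$. If $K\circ K$ is real, then its columns lie in $\mathcal W\cap\ol{\mathcal W}$, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:trace}
If $0\preceq K\preceq\alpha I+K'$ and $K'\succeq0$, then $\tr K\leq\alpha\rank K+\tr K'$.
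\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto the column space of $K$. Then $\tr K=\tr(\Pi K)\leq\alpha\tr\Pi+\tr(\Pi K')\leq\alpha\rank K+\tr K'$.
\end{proof}

\subsection{The proof of Theorem \ref{theo-main}(i)}

Let $\mathcal V$ be the column space of $M$, and assume that $\ve 1\in\mathcal V$. Then the columns of $N$ lie in $\mathcal V$, and $\rank N\in\{d,d-1\}$.

\subsubsection{Case $\rank N=d$}

Here $\mathcal V$ is also the column space of $N$. Put $\mathcal W:=\mathcal V\circ\mathcal V$, $\mathcal U:=\mathcal V\circ\ol{\mathcal V}$ and $e:=\dim(\mathcal V\cap\ol{\mathcal V})$. By Lemmas \ref{lem:id} and \ref{lem:inertia}(3), we have $\dim(\mathcal W+\ol{\mathcal W})\leq\binom{d+1}2$. Extending a basis of $\mathcal V\cap\ol{\mathcal V}$ to bases of $\mathcal V$ and $\ol{\mathcal V}$, and using that $\circ$ is commutative, we see that $\dim\mathcal U\leq d^2-\binom e2$.

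As $\ve 1\in\mathcal V\cap\ol{\mathcal V}$, the space $\mathcal V+\ol{\mathcal V}$, which has dimension $2d-e$, is contained in both $\mathcal U$ and $\mathcal W+\ol{\mathcal W}$. In particular, Eq.\ \eqref{eq:M} gives $\mathcal W+\mathcal U=\C^n$. Therefore,
\[
n\leq\binom{d+1}2+d^2-\binom e2-(2d-e)=\frac32d(d-1)+e-\binom e2\leq\frac32d(d-1)+1.
\]

\subsubsection{Case $\rank N=d-1$}

Put $r:=d-1$. We have to show that
\begin{equation}\label{eq:goal}
n\leq\binom{r+1}2+r^2+r+1.
\end{equation}
If $N$ is indefinite, then $pq\geq r-1$ for its inertia $(p,q)$. Applying $n_+$ to Eq.\ \eqref{eq:N} divided by $\theta$, we obtain
\[
n\leq\binom{r+1}2+r^2-3(r-1)+2(r-1)+1,
\]
which implies Eq.\ \eqref{eq:goal}. Otherwise, choose $K=\pm N$ with $K\succeq0$ and write Eq.\ \eqref{eq:N} as
\begin{equation}\label{eq:K}
I=\alpha_1K\circ K+\alpha_2K\circ\ol K+\alpha_3(K+\ol K)+\alpha_4J,
\end{equation}
where $\alpha_2=c\alpha_1$, and $\alpha_3=0$ if $c=2$. The ranks of the four terms are at most $\binom{r+1}2$, $r^2$, $2r$ and $1$. Each of the first three numbers is at least $r$, so Eq.\ \eqref{eq:goal} holds if one of $\alpha_1,\alpha_2,\alpha_3$ is not positive. Hence the next lemma completes the proof.

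\begin{lemma}
If $\alpha_1,\alpha_2,\alpha_3>0$, then Eq.\ \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
Write $K_{uv}=\ve s_u^*\ve s_v$, where the vectors $\ve s_u\in\C^r$ all have the same length. Let $\mathcal H$ be the orthogonal sum of the space of symmetric $r\times r$ matrices, the space of $r\times r$ matrices of trace zero, and two copies of $\C^r$, each with the standard Hermitian inner product. Define $\Lambda\colon\ve 1^\perp\to\mathcal H$ by
\[
\Lambda\beta=\Big(\sqrt{\alpha_1}\sum_u\beta_u\ve s_u\ve s_u^\top,\ \sqrt{\alpha_2}\sum_u\beta_u\ve s_u\ve s_u^*,\ \sqrt{\alpha_3}\sum_u\beta_u\ve s_u,\ \sqrt{\alpha_3}\sum_u\beta_u\ol{\ve s_u}\Big).
\]
By Eq.\ \eqref{eq:K}, this map is an isometry. Suppose that Eq.\ \eqref{eq:goal} fails. Then the image of $\Lambda$ has codimension
\[
\binom{r+1}2+(r^2-1)+2r-(n-1)\leq r-2.
\]
Thus $r\geq2$, and the image contains a nonzero vector of every subspace of $\mathcal H$ of dimension at least $r-1$. For $\ve a\in\C^r$, put $\hat{\ve a}:=(\ve s_u^*\ve a)_{u\in V}$.

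\begin{claim}\label{cl:a}
There is a unit vector $\ve a\in\C^r$ such that $\hat{\ve a}\circ\hat{\ve b}$ and $\hat{\ve a}\circ\ol{\hat{\ve b}}$ lie in $\ve 1^\perp$ for all $\ve b\perp\ve a$.
\end{claim}
\begin{proof}
Choose $\beta\in\ve 1^\perp$ with $\Lambda\beta=(0,0,\sqrt{\alpha_3}\,\ve a,0)$ and $\|\ve a\|=1$. Then $K\circ K$, $K\circ\ol K$, $\ol K$ and $J$ annihilate $\beta$, so that $\beta=\alpha_3K\beta=\alpha_3\hat{\ve a}$ by Eq.\ \eqref{eq:K}. It remains to note that $\sum_u\beta_u\ve s_u^*\ve b=(\sum_u\beta_u\ol{\ve s_u})^\top\ve b=0$ and $\sum_u\beta_u\ve b^*\ve s_u=\ve b^*\ve a=0$.
\end{proof}

For a unit vector $\ve b\perp\ve a$, consider the following unit vectors of $\mathcal H$:
\[
h_1(\ve b):=\Big(\tfrac1{\sqrt2}(\ve a\ve b^\top+\ve b\ve a^\top),0,0,0\Big),\qquad h_2(\ve b):=(0,\ve a\ve b^*,0,0).
\]
By Claim \ref{cl:a}, we have $\Lambda^*h_1(\ve b)=\sqrt{2\alpha_1}\,\hat{\ve a}\circ\hat{\ve b}$ and $\Lambda^*h_2(\ve b)=\sqrt{c\alpha_1}\,\hat{\ve a}\circ\ol{\hat{\ve b}}$, whence
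\[
c\,\|\Lambda^*h_1(\ve b)\|^2=2\,\|\Lambda^*h_2(\ve b)\|^2.
\]
By Bessel's inequality, $\|\Lambda^*h_i(\ve b)\|\leq1$, with equality when $h_i(\ve b)$ lies in the image of $\Lambda$. For each $i\in\{1,2\}$, the vectors $h_i(\ve b)$ form the unit sphere of a subspace of dimension $r-1$, so equality holds for some $\ve b$. Taking $i=1$ gives $c\leq2$, and taking $i=2$ gives $c\geq2$. Hence $\alpha_3=0$, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{theo-main}(ii), (iii)}

If $x=-\frac12$, then Eq.\ \eqref{eq:M} reads $\theta I=P-\ol M$, and so $n\leq\binom{d+1}2+d=\frac12d(d+3)$. If $M$ is indefinite, then Eq.\ \eqref{eq:M} and Lemma \ref{lem:inertia}(2) give
\[
n\leq\binom{d+1}2+d^2-3(d-1)+2(d-1)\leq\frac12d(3d+1).
\]

Now let $M$ be semidefinite. As $H\neq0$, some principal minor of $M$ of order $2$ equals $\lambda^2-1$. Hence $|\lambda|\geq1$ and $\theta>0$. If $c\leq0$, then only $P$ and one of $-cM$, $-\ol M$ can contribute to $n_+$ in Eq.\ \eqref{eq:M}. Thus $n\leq\frac12d(d+3)\leq\frac12d(3d+1)$, and (iii) is proven. If $c>0$ and $M\succeq0$, then only $P$ and $cQ$ contribute, so that $n\leq\binom{d+1}2+d^2=\frac12d(3d+1)$.

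We are left with the case $c>0$, $M\preceq0$, in which $\lambda\geq1$. All four terms in the right-hand side of Eq.\ \eqref{eq:M} are now positive semidefinite, so each of them is $\preceq(1+c)\theta I$. Lemma \ref{lem:trace} for $P$ and $-\ol M$, and the inequality $\ve 1^\top Q\ve 1=\tr M^2\geq(\tr M)^2/d$, yield
\[
n\lambda^2\leq(1+c)\theta\binom{d+1}2,\qquad n\lambda\leq(1+c)\theta d,\qquad \frac{cn^2\lambda^2}{d}\leq(1+c)\theta n.
\]
With $D:=\frac{d+1}2\geq2$ and $t:=\min\{\lambda,D\}\geq1$, it follows that
\begin{equation}\label{eq:largest}
\frac nd\leq\Big(1+\frac1\lambda\Big)(1+c)\min\Big\{t,\frac1c\Big\}.
\end{equation}
The right-hand side is at most $(1+\frac1t)(1+t)\leq D+2+\frac1D\leq3D-1=\frac{3d+1}2$, which shows (ii).

\subsection{The proof of Theorem \ref{theo-main}(iv)}

Conjugate eigenvalues of a symmetric integer matrix of order $n$ have equal multiplicities. Hence an eigenvalue of multiplicity greater than $\frac n2$ is an integer. This observation is familiar from the theory of two-distance sets \cite{LRS}.

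\begin{lemma}\label{lem:galois}
Let $x$ be irrational, $d\geq7$ and $n>\frac12d(d+9)$. Then $\rank P\leq4d$, and there are integers $a,t$ such that
\[
\lambda=a+tx,\qquad\theta=c(1-x)t.
\]
Moreover, $x$ is a quadratic irrational and $n\leq d(d+4)$.
\end{lemma}
\begin{proof}
Write $R:=\frac12(M+\ol M)=A+xS-\lambda I$, where $A$ and $S$ are the symmetric $(0,1)$-matrices of the pairs of vertices joined by two arcs and by exactly one arc, respectively. There is a field embedding $\mathbb{Q}(x,\lambda)\to\C$ sending $x$ to some $x'\neq x$; let $\lambda'$ be the image of $\lambda$. Then $R':=A+x'S-\lambda'I$ satisfies $\rank R'=\rank R\leq2d$. Let $\equiv$ denote congruence modulo the span of $M$, $\ol M$ and $R'$. All matrices in this span have rank at most $4d$, and $4d<\frac n2$.

From $R\equiv R'\equiv0$ we obtain $S\equiv tI$ and $A\equiv aI$, where $t=\frac{\lambda-\lambda'}{x-x'}$ and $a=\lambda-tx$. Thus $t$ and $a$ are integers. Further, the identity $Q=R+\theta I+(1-x)S$ and Eq.\ \eqref{eq:M} give
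\[
Q\equiv\big(\theta+(1-x)t\big)I,\qquad P\equiv\big(\theta-c(1-x)t\big)I.
\]
Since $n>\binom{d+1}2+4d\geq\rank P+4d$, we must have $\theta=c(1-x)t$, and so $\rank P\leq4d$ and $t\neq0$. Now $Q\equiv(1+c)(1-x)tI$ implies $n\leq d^2+4d$. Finally, substituting $\lambda=a+tx$ into $\theta=c(1-x)t$ yields
\[
t(t+2)x^2+2atx+(a^2+a-t)=0,
\]
where the three coefficients do not all vanish, as $t\neq0$.
\end{proof}

Theorem \ref{theo-main}(iv) follows at once.

\section{Digraphs in $\C^{m+1,1}$}\label{sect:constr}

In this section, we prove Theorem \ref{theo-constr} and Corollary \ref{cor-mult}. The model for the construction is the representation of the line graph of $K_m$ by the roots $\ve e_i+\ve e_j$, see \cite{CGSS}. An indefinite form allows us to use the ordered and the unordered pairs at the same time.

Let $\omega=\frac{1+\ve i\sqrt3}2$, so that $\omega+\ol\omega=1$ and $\omega^2=\omega-1=-\ol\omega$. For $m\geq2$, equip $\C^m\oplus\C\oplus\C$ with the nondegenerate Hermitian form
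\[
\langle(\ve y,a,b),(\ve y',a',b')\rangle:=\ve y^*\ve y'+\ol\omega\,\ol a\,b'+\omega\,\ol b\,a'.
\]
Let $V$ consist of the ordered pairs $(i,j)$ with $i\neq j$, the $2$-subsets $\{i,j\}$, and the elements $i$ of $\{1,\ldots,m\}$. Thus $|V|=\frac12m(3m-1)$. Put
\[
\ve s_{(i,j)}:=(\ve e_i+\omega\ve e_j,1,0),\qquad
\ve s_{\{i,j\}}:=(\omega^2(\ve e_i+\ve e_j),0,1),\qquad
\ve s_i:=(-\omega\ve e_i,\ol\omega,\omega).
\]

\begin{lemma}\label{lem:gram}
The Gram matrix of the vectors $\ve s_u$, $u\in V$, equals $H_\omega(\Delta_m)+2I$ for some digraph $\Delta_m$.
\end{lemma}
\begin{proof}
Let $F,F'$ denote $2$-subsets, and let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false. The inner products, and their possible values on distinct vertices, are as follows:
\begin{align*}
\langle\ve s_{(i,j)},\ve s_{(k,l)}\rangle&=\delta_{ik}+\delta_{jl}+\omega\delta_{il}+\ol\omega\delta_{jk}&&\in\{0,1,\omega,\ol\omega\},\\
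\langle\ve s_F,\ve s_{F'}\rangle&=|F\cap F'|&&\in\{0,1\},\\
\langle\ve s_i,\ve s_k\rangle&=\delta_{ik}+\omega+\ol\omega&&\in\{1\},\\
\langle\ve s_{(i,j)},\ve s_F\rangle&=\ol\omega-\ol\omega[i\in F]+\omega[j\in F]&&\in\{\ol\omega,0,1,\omega\},\\
\langle\ve s_{(i,j)},\ve s_k\rangle&=1-\omega\delta_{ik}-\delta_{jk}&&\in\{1,\ol\omega,0\},\\
\langle\ve s_F,\ve s_k\rangle&=1-\ol\omega[k\in F]&&\in\{1,\omega\}.
\end{align*}
The first three formulas also show that $\langle\ve s_u,\ve s_u\rangle=2$ for all $u\in V$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $m\neq6$ and $m+2\leq n\leq\frac12m(3m-1)$. Then $\Delta_m$ has an induced subdigraph of order $n$ with the non-main eigenvalue $-2$ of multiplicity $n-(m+1)$.
\end{lemma}
\begin{proof}
The vector $\ve z:=(\ve 1,2,-1-\omega)$ satisfies
\[
\langle\ve z,(\ve y,a,b)\rangle=\sum_{i=1}^my_i-(1+\omega)a-2\omega^2b.
\]
It follows that $\langle\ve z,\ve s_u\rangle=0$ for all $u\in V$, and $\langle\ve z,\ve z\rangle=m-6$. The span of the vectors $\ve s_u$ contains all $\ve s_{(i,j)}-\ve s_{(j,i)}=(\ol\omega(\ve e_i-\ve e_j),0,0)$, and it projects onto the last two coordinates. Hence it is the whole space $\ve z^\perp$, which has dimension $m+1$ and is nondegenerate.

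Choose $n$ vertices whose vectors span $\ve z^\perp$. Their Gram matrix $M$ has rank $m+1$. The functional $(\ve y,a,b)\mapsto a+b$ takes the value $1$ at every $\ve s_u$. On $\ve z^\perp$ it coincides with $\langle\ve w,\cdot\rangle$ for some linear combination $\ve w=\sum_u\beta_u\ve s_u$ of the chosen vectors. Thus $M\beta=\ve 1$, i.e., $-2$ is non-main.
\end{proof}

Theorem \ref{theo-constr} is the case $m=d-1$, $n=|V|$ of Lemma \ref{lem:sub}.

\begin{proof}[Proof of Corollary \ref{cor-mult}]
The number $d$ is the least positive integer with $n\leq\frac32d(d-1)+1$, and $d\geq8$. Theorem \ref{theo-main}(i) gives $\mu(n)\leq n-d$. Lemma \ref{lem:sub} with $m=d$ gives $\mu(n)\geq n-d-1$, and with $m=d-1$ it gives $\mu(n)\geq n-d$ provided that $n\leq\frac12(d-1)(3d-4)$. This condition holds for $d-2$ of the $3(d-1)$ values of $n$ that correspond to a given $d$.
\end{proof}

\section{Extreme eigenvalues}\label{sect:extreme}

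In this section, we prove Theorem \ref{theo-extreme}. We keep the notation of Section \ref{ssect:identities}, and write $\ell:=-\lambda>1$ when $\lambda$ is the least eigenvalue.

\subsection{Digraphs with fixed least eigenvalue}

Large cliques govern the structure of graphs with fixed least eigenvalue. This idea is due to Hoffman \cite{Hof}; it was developed in \cite{KKY} and, for signed graphs, in \cite{CKLY}. We need the following version for digraphs, which takes the rank into account.

\begin{lemma}\label{lem:structure}
Fix $\omega$ and $\ell>1$. For every sufficiently large integer $t$, there is a constant $C=C(\omega,\ell,t)$ with the following property. If $M=H+\ell I\succeq0$ has order $n$ and rank $d$, then there are an integer $k\leq\ell n/t$, a set $X$ of at least $n-Cd$ vertices, and vectors $\ve y_u\in L^k$ such that $M_{uv}=\ve y_u^*\ve y_v$ for all $u,v\in X$.
\end{lemma}
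\begin{proof}
Let $\mathcal F$ be the finite set of all numbers $\zeta-\sum_{j=1}^{\lfloor\ell\rfloor}\ol{\alpha_j}\beta_j$ with $\zeta\in L\cup\{\ell\}$ and $\alpha_j,\beta_j\in L$. Let $\rho$ be the least absolute value of a nonzero element of $\mathcal F$, and fix an integer $b$ with $(b-1)\rho^2>\ell^2$. In what follows, $t\geq b$ is large in terms of $\omega$ and $\ell$ only, so that $\eta:=\ell/\sqrt{t-1}$ is small.

Write $M_{uv}=\ve s_u^*\ve s_v$. By a {\bf clique} we mean a set $D$ of $t$ vertices with $H_{uv}=1$ for all distinct $u,v\in D$. Its centroid $\ve z_D:=\frac1t\sum_{w\in D}\ve s_w$ satisfies
\[
\|\ve z_D\|^2=\ve z_D^*\ve s_w=1+\frac{\ell-1}t\leq\min\{\ell,1+\eta\}\qquad(w\in D).
\]
The vectors $\ve s_w-\ve z_D$, $w\in D$, have Gram matrix $(\ell-1)(I-\frac1tJ)$. Thus, if $\|\ve y\|^2\leq\ell$, then $\sum_{w\in D}|(\ve s_w-\ve z_D)^*\ve y|^2\leq\ell^2$, and so any $t-1$ vertices of $D$ include a vertex $w$ with $|\ve s_w^*\ve y-\ve z_D^*\ve y|\leq\eta$. Taking $\ve y=\ve s_u$ and $w\neq u$, we see that $\ve z_D^*\ve s_u$ is within $\eta$ of $L$ for every vertex $u$. Taking $\ve y=\ve z_{D'}$ then shows that $\ve z_D^*\ve z_{D'}$ is within $2\eta$ of $L$ for every clique $D'$.

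Choose a maximal (possibly empty) family of cliques $D_1,\ldots,D_k$ whose centroids $\ve z_1,\ldots,\ve z_k$ satisfy $|\ve z_i^*\ve z_j|\leq\frac12$ for $i\neq j$. The nonzero elements of $L$ have absolute value $1$, so in fact $|\ve z_i^*\ve z_j|\leq2\eta$. For $u\in V$, let $\ve y_u(j)$ be the element of $L$ nearest to $\ve z_j^*\ve s_u$. Let $Y$ be the matrix with columns $\ve y_u$, and put $M':=M-Y^*Y$.

\begin{claim}\label{cl:local}
Every $\ve y_u$ has at most $\ell$ nonzero coordinates, and every principal submatrix of $M'$ of order at most $b$ is positive semidefinite.
\end{claim}
\begin{proof}
Let $S\subseteq\{1,\ldots,k\}$ and $U\subseteq V$ with $|S|+|U|\leq b(\ell+2)$. The matrix
\[
\begin{pmatrix}I&Y_{S,U}\\Y_{S,U}^*&M_{U,U}\end{pmatrix}
\]
has entries in $L\cup\{\ell\}$, and it differs by at most $2\eta$ in each entry from the Gram matrix of the vectors $\ve z_j$, $j\in S$, and $\ve s_u$, $u\in U$. There are only finitely many matrices of order at most $b(\ell+2)$ over $L\cup\{\ell\}$, and the positive semidefinite cone is closed. Hence, for large $t$, the displayed matrix is positive semidefinite, i.e., $M_{U,U}\succeq Y_{S,U}^*Y_{S,U}$.

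For $U=\{u\}$, this shows that the support of $\ve y_u$ contains no set $S$ of size $\lfloor\ell\rfloor+1$. For $|U|\leq b$, we may now take $S$ to be the union of the supports of $\ve y_u$, $u\in U$, which gives $M'_{U,U}\succeq0$.
\end{proof}

By Claim \ref{cl:local}, the entries of $M'$ lie in $\mathcal F$. Also $kt\leq\ell n$, as $\ve y_u(j)=1$ for $u\in D_j$.

\begin{claim}\label{cl:sparse}
The number of nonzero entries in a row of $M'$ is bounded in terms of $\omega$, $\ell$ and $t$.
\end{claim}
\begin{proof}
By the sunflower lemma \cite{ER}, a sufficiently long list of sets of size at most $\ell$ (with repetitions allowed) has a sublist of any prescribed length in which all pairwise intersections coincide. Suppose that row $v$ has sufficiently many nonzero entries. Using this lemma, the pigeonhole principle and Ramsey's theorem, we find distinct vertices $u_1,\ldots,u_t\neq v$ such that:
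\begin{itemize}
\item the supports of any two $\ve y_{u_i}$ meet in the same set $S$, and all $\ve y_{u_i}$ agree on $S$;
\item $M'_{vu_i}$ is nonzero and does not depend on $i$;
\item $M_{u_iu_j}=\zeta$ for all $i<j$ and some $\zeta\in L$.
\end{itemize}
For $\xi=e^{\pm2\pi\ve i/t}$, we have $\sum_{i<j}\xi^{j-i}=\frac{t\xi}{1-\xi}=\frac t2(-1\pm\ve i\cot\frac\pi t)$, whence
\[
0\leq\Big\|\sum_{i=1}^t\xi^i\ve s_{u_i}\Big\|^2=t\Big(\ell-\re\zeta\mp\im\zeta\cdot\cot\frac\pi t\Big).
\]
As $t$ is large, this forces $\zeta\in\{0,1\}$. Thus $M'_{u_iu_j}=\zeta-|S|$ for all $i\neq j$. If $\zeta-|S|\leq0$, then Claim \ref{cl:local} for $\{v,u_1,\ldots,u_{b-1}\}$ and the Cauchy--Schwarz inequality give
\[
(b-1)^2\rho^2\leq\Big|\sum_{i<b}M'_{vu_i}\Big|^2\leq M'_{vv}\sum_{i,j<b}M'_{u_iu_j}\leq(b-1)\ell^2,
\]
contrary to the choice of $b$. Therefore $\zeta=1$ and $S=\emptyset$. Now $D=\{u_1,\ldots,u_t\}$ is a clique, and for each $j$ at most one of the numbers $\ve y_{u_i}(j)$ is nonzero. Hence $|\ve z_j^*\ve z_D|\leq\eta+\frac1t\leq\frac12$ for all $j$, which contradicts the maximality of the family.
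\end{proof}

By Claim \ref{cl:sparse}, the operator norm $\|M'\|$ is bounded in terms of $\omega$, $\ell$ and $t$. If $\Pi$ is the orthogonal projection onto the column space of $M$, then
\[
\tr M=\tr(\Pi Y^*Y)+\tr(\Pi M')\leq\tr(Y^*Y)+d\|M'\|,
\]
i.e., $\tr M'\leq d\|M'\|$. Each diagonal entry of $M'$ is either $0$ or at least $\rho$. Thus the set $X:=\{u\mid M'_{uu}=0\}$ misses at most $d\|M'\|/\rho$ vertices. By Claim \ref{cl:local}, $M'$ vanishes on $X\times X$, and the lemma follows.
\end{proof}

\subsection{A trace estimate}

The matrices $P$ and $Q$ have the same trace, whereas the bounds on their ranks differ by a factor of about $2$. The next lemma turns this into an improvement whenever $c\neq2$.

\begin{lemma}\label{lem:key}
Fix $\omega$ with $c>0$, and $\varepsilon>0$. For every $\ell>1$, there is a constant $C_\ell$ such that, whenever $M=H+\ell I\succeq0$ has order $n$ and rank $d$,
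\[
(1-\varepsilon)n\leq(1+c)\min\Big\{\rank P,\ \frac1c\rank Q\Big\}+C_\ell d.
\]
Moreover, one can take $C_\ell=0$ for all sufficiently large $\ell$.
\end{lemma}
\begin{proof}
Here $P,Q\succeq0$ and $0<\theta=\ell(\ell-1)<\ell^2$. By Eq.\ \eqref{eq:M}, both $P$ and $cQ$ are $\preceq(1+c)\theta I+cM+\ol M$. Lemma \ref{lem:trace}, after division by $\ell^2$, gives
\[
n\leq(1+c)\Big(\rank P+\frac n\ell\Big),\qquad cn\leq(1+c)\Big(\rank Q+\frac n\ell\Big),
\]
which settles the case of large $\ell$.

Now fix $\ell$, and apply Lemma \ref{lem:structure} with a large $t$. We may assume that $X\neq\emptyset$. Then $\ell$ is an integer, and every $\ve y_u$, $u\in X$, has exactly $\ell$ nonzero coordinates. Let $P'$ and $Q'$ be the Gram matrices of the vectors
\[
\big(\ve y_u(i)\,\ve y_u(j)\big)_{i\neq j}\quad\text{and}\quad\big(\ve y_u(i)\,\ol{\ve y_u(j)}\big)_{i\neq j}\qquad(u\in X),
\]
respectively. Their diagonal entries equal $\theta$. Including the $k$ coordinates with $i=j$ would give the Gram matrices $P_{X,X}$ and $Q_{X,X}$. Hence each of $P_{X,X}-P'$, $Q_{X,X}-Q'$ and $M_{X,X}$ has rank at most $k$, and Eq.\ \eqref{eq:M} shows that
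\begin{equation}\label{eq:Z}
P'+cQ'=(1+c)\theta I+Z,\qquad\rank Z\leq4k.
\end{equation}

We next bound $\|Z\|$ independently of $t$. Suppose that $h\geq1$ of the vectors $\ve y_u$, $u\in X$, have prescribed nonzero values in two prescribed coordinates. After deleting these coordinates, they have squared length $\ell-2$, and their inner products have real parts at most $-1$. Considering their sum, we get $0\leq h(\ell-2)-h(h-1)$, i.e., $h\leq\ell-1$. An entry of $P'$ or $Q'$ vanishes unless the two corresponding supports share at least two coordinates. So each row of these matrices has at most $9\binom\ell2(\ell-1)$ nonzero entries, all of absolute value at most $\theta$. As $c<3$, it follows that $\|Z\|\leq B$ for some $B=B(\ell)$.

Therefore, the positive part of $Z$ has trace at most $4kB$. Applying Lemma \ref{lem:trace} to Eq.\ \eqref{eq:Z}, we obtain
\[
|X|\leq(1+c)(\rank P+k)+\frac{4kB}\theta,\qquad c|X|\leq(1+c)(\rank Q+k)+\frac{4kB}\theta.
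\]
Since $k\leq\ell n/t$ and $|X|\geq n-C(\omega,\ell,t)d$, it remains to choose $t$ large enough in terms of $\omega$, $\ell$ and $\varepsilon$.
\end{proof}

\subsection{The proof of Theorem \ref{theo-extreme}}

By Theorem \ref{theo-main}(iii), we may assume that $c>0$. If $\lambda$ is the largest eigenvalue, then Eq.\ \eqref{eq:largest} gives the linear bound $n\leq2(1+\frac1c)d$. So let $M=H+\ell I\succeq0$. As $\gamma\geq\frac12$, we may also assume that $d\geq7$ and $n>\frac12d(d+9)$.

We claim that $\lambda$ then belongs to a set that depends only on $\omega$ and has finitely many points in each bounded interval. Indeed, if $x$ is rational with denominator $g$, then $g\lambda$ is an eigenvalue of the symmetric integer matrix $\frac g2(H+\ol H)$ of multiplicity at least $n-2d>\frac n2$, and so it is an integer. If $x$ is irrational, then a bound on $|\lambda|$ bounds the integers $t$ and $a$ of Lemma \ref{lem:galois}.

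Consequently, for fixed $\omega$ and $\varepsilon\in(0,1)$, the constants $C_\ell$ of Lemma \ref{lem:key} are bounded over all possible values of $\ell$. If $x$ is irrational, then $\rank P\leq4d$ by Lemma \ref{lem:galois}, and Lemma \ref{lem:key} gives $n=O(d)$. If $x$ is rational, then
\[
(1-\varepsilon)n\leq\min\Big\{\frac{1+c}2,\ \frac{1+c}c\Big\}d^2+O(d)=\gamma d^2+O(d).
\]
As $\varepsilon$ is arbitrary, the upper bound follows.

Finally, the line graph of $K_d$, with every edge replaced by two opposite arcs, has $n=\binom d2$ for any $\omega$. If $x\in\{0,\frac12\}$, then $\omega+\ol\omega\in L$, and the $d(d-1)$ vectors $\ve e_i+\omega\ve e_j\in\C^d$, $i\neq j$, have a positive semidefinite Gram matrix of the form $H+2I$ and of rank $d$. Hence the values $\gamma=\frac12$ and, for $\omega=\pm\ve i$, $\gamma=1$ are best possible. \qed

\section{Concluding remarks}\label{sect:final}

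We have not determined the exact maximum of $n$ for a given $d$. For non-main eigenvalues, Theorems \ref{theo-main}(i) and \ref{theo-constr} leave a gap of $d$. Small cases can be exceptional. For $m=6$, the vector $\ve z$ in the proof of Lemma \ref{lem:sub} is isotropic, and the rank drops by one. Thus $\Delta_6$ has $n=51$ and $d=6$. Since $51>\frac32\cdot6\cdot5+1$, the assumption that $\lambda$ is non-main cannot be dropped from Theorem \ref{theo-main}(i).

\begin{problem}
Does $n\leq\frac12(d-1)(3d-4)+O(1)$ hold for all $\omega$ and all eigenvalues $\lambda\notin\{0,-1\}$?
\end{problem}

Suppose now that $\omega$ is fixed and $\lambda$ is arbitrary. By Theorems \ref{theo-main} and \ref{theo-constr}, the optimal coefficient of $d^2$ is $\frac32$ if $x=\frac12$. It is $\frac12$ if $x=-\frac12$ or if $x$ is neither rational nor quadratic. The remaining values of $x$ are open; the proof of Theorem \ref{theo-extreme} uses semidefiniteness in an essential way.

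\begin{problem}
For $\omega=\ve i$, does $n\leq(1+o(1))d^2$ also hold for non-extreme eigenvalues?
\end{problem}

For extreme eigenvalues, the optimal coefficient remains unknown only for nonzero rational $x>-\frac12$. When $x=\frac12$, it lies between $1$ and $\frac32$. The digraphs $\Delta_m$, $m\geq7$, do not decide this case: the form on $\ve z^\perp$ has inertia $(m,1)$, so $-2$ is their second least eigenvalue.

\begin{problem}
Determine the optimal constant in Theorem $\ref{theo-extreme}$ for $\omega=\frac{1+\ve i\sqrt3}2$.
\end{problem}

\end{document}
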